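\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Ent}{Ent}

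\title[Optimal large deviations for the Dean--Kawasaki equation]
{The Optimal Range of Large Deviations for the Two-Dimensional
Dean--Kawasaki Equation with Coulomb Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the two-dimensional Dean--Kawasaki equation
\[
 \partial_t\rho=\Delta\rho-\nabla\!\cdot\!\bigl(\rho(V*\rho)\bigr)
 -\sqrt\eps\,\nabla\!\cdot\!\bigl(\sqrt\rho\circ\xi^{K(\eps)}\bigr),
 \qquad V=\chi\nabla G+\omega J\nabla G,
\]
satisfies a small-noise large deviation principle on
$L^1((0,T)\times\T^2)$ with a good rate function. For finite-entropy data
of mass $M$ and a Fourier cutoff $K(\eps)\to\infty$, it does so if and only if
\[
 \eps K(\eps)^2\to0\qquad\text{and}\qquad\chi M<8\pi .
\]
The principle then holds in the stronger topology of
$L^2_{t,x}\cap C_tH^{-1}_x$. It was previously known in $L^1$ under the
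condition $\eps K^4\to0$, even without interaction. If $\eps K^2\not\to0$,
the laws are not tight. If $\chi M\geq8\pi$, the density can collapse at
finite cost, and we prove the large deviation bounds below that cost. The
main new estimate controls the logarithmic It\^o correction near vacuum
through a dyadic family of obstacle problems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Dean--Kawasaki equation \cite{D96,K98} describes the fluctuating density
of about $\eps^{-1}$ diffusing particles. To obtain function-valued
solutions, one truncates the noise at a frequency $K$. It is then natural to
ask how fast $K$ may grow, as $\eps\to0$, without affecting the large
deviations. We answer this question for Coulomb interactions in two
dimensions, and we also determine the admissible range of masses.

On the unit torus $\T^2$ we study
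\begin{equation}\label{eq:dk}
 \dd\rho=\bigl[\Delta\rho-\diver\bigl(\rho(V_\eta*\rho)\bigr)\bigr]\dd t
 -\sqrt\eps\,\diver\bigl(\sqrt\rho\circ\dd W_K\bigr),
 \qquad\rho(0)=\rho_0,
\end{equation}
where $W_K$ is a cylindrical Wiener process truncated to frequencies at most
$K$, and
\[
 V=\chi\nabla G+\omega J\nabla G,\qquad V_\eta=e^{\eta\Delta}V,
 \qquad \chi,\omega\in\R,\quad\eta\geq0 .
\]
Here $G$ is the mean-zero Green function of $-\Delta$ and $J$ is rotation by
$\pi/2$. The interaction is attractive when $\chi>0$. In the notation of Ji
\cite{Ji26}, $\chi=\lambda_V\cos\alpha_V$ and $\omega=\lambda_V\sin\alpha_V$.

The case of main interest is the exact kernel, $\eta=0$. For it, a unique
global solution exists when $\chi M<8\pi$, where $M=\int\rho_0$
\cite[Theorem~1.1]{Ji26}. For $\eta>0$ the kernel is smooth and a unique
global solution exists for every mass \cite[Theorem~1.2]{WWZ22}. We allow
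$\eta>0$ so that our statements about large masses concern solutions that are
known to exist.

Let $H(r)=r\log r-r+1$ and $Q_T=(0,T)\times\T^2$. The following assumptions
are in force throughout the paper.
\begin{itemize}[leftmargin=2em]
\item The datum $\rho_0\geq0$ is deterministic, $M>0$, and
$\int H(\rho_0)<\infty$.
\item $K=K(\eps)\to\infty$ and $0\leq\eta=\eta(\eps)\to0$ as $\eps\to0$.
The choice $\eta\equiv0$ is allowed.
\item $\rho^\eps$ is any stochastic kinetic solution of \eqref{eq:dk} on
$[0,T]$, in the sense of Definition~\ref{def:kinetic}.
\end{itemize}
The skeleton equation with control $g\in L^2(Q_T;\R^2)$ is
\begin{equation}\label{eq:skeleton}
 \partial_t\rho=\Delta\rho-\diver\bigl(\rho(V*\rho)\bigr)
 -\diver(\sqrt\rho\,g),\qquad\rho(0)=\rho_0 .
\end{equation}
Its entropy solutions are recalled in Definition~\ref{def:skeleton}. With
$\inf\varnothing=\infty$, the action is
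\begin{equation}\label{eq:rate}
 I(\rho)=\inf\Bigl\{\tfrac12\|g\|_{L^2(Q_T)}^2:
 \rho\text{ is an entropy solution of \eqref{eq:skeleton} on }[0,T]\Bigr\}.
\end{equation}
Both $\rho^\eps$ and the paths of finite action belong to the separable
Banach space
\[
 \cX=L^2(Q_T)\cap C([0,T];H^{-1}(\T^2)).
\]

\subsection{Main results}

All large deviation principles below have speed $\eps^{-1}$.

\begin{theorem}[Optimal large deviation principle]\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The laws of $\rho^\eps$ satisfy a large deviation principle on
$L^1(Q_T)$ with some good rate function.
\item $\eps K(\eps)^2\to0$ and $\chi M<8\pi$.
\item The laws of $\rho^\eps$ satisfy a large deviation principle on $\cX$
with the good rate function $I$.
\end{enumerate}
\end{theorem}

Theorem~1.3 of \cite{Ji26} gives the principle on $L^1(Q_T)$ for $\eta=0$
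under the assumptions $\eps K^4\to0$ and $\chi M<8\pi$, and it leaves the
critical mass open. Theorem~\ref{thm:main} enlarges the range of cutoffs from
$K\ll\eps^{-1/4}$ to $K\ll\eps^{-1/2}$, strengthens the topology, and shows
that neither remaining condition can be relaxed. The condition
$\eps K^2\to0$ says that a correlation cell of the noise contains many
particles.

The implication (b)$\Rightarrow$(c) follows from a result valid for every
mass. For $R>0$, let $a_R$ be the infimum of $\frac12\|g\|_{L^2(Q_t)}^2$ over
all $t\leq T$ and all entropy solutions on $[0,t]$, with control $g$, such that
$\|\rho\|_{L^2(Q_t)}^2\geq R$. We call $a_*=\sup_Ra_R\in[0,\infty]$ the
\emph{collapse action}.

\begin{theorem}[Large deviations below the collapse action]\label{thm:local}
Let $M>0$ be arbitrary and assume that $\eps K(\eps)^2\to0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
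\item For every open $O\subset\cX$,
$\liminf_{\eps\to0}\eps\log\Pp(\rho^\eps\in O)\geq-\inf_OI$.
\item For every closed $F\subset\cX$,
\[
 \limsup_{\eps\to0}\eps\log\Pp(\rho^\eps\in F)\leq-\min\{\inf\nolimits_FI,\ a_*\}.
\]
If $F$ is bounded in $L^2(Q_T)$, the right-hand side can be replaced by
$-\inf_FI$.
\item For $a<a_*$, the set $\{I\leq a\}$ is compact in $\cX$.
\item As $R\to\infty$, both the lower and the upper limit in $\eps$ of
$\eps\log\Pp(\|\rho^\eps\|_{L^2(Q_T)}^2\geq R)$ converge to $-a_*$.
\end{enumerate}
\end{theorem}

When $\chi M<8\pi$, the skeleton estimates of \cite{Ji26} give $a_*=\infty$.
The next two propositions show that both conditions in (b) are necessary.

\begin{proposition}[Loss of tightness]\label{prop:nontight}
If $\eps_n\to0$ and $\inf_n\eps_nK(\eps_n)^2>0$, then the laws of
$\rho^{\eps_n}$ are not tight in $L^1(Q_T)$.
\end{proposition}

\begin{proposition}[Collapse at finite cost]\label{prop:collapse}
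If $\chi M\geq8\pi$, there is $a<\infty$ such that $\{I\leq a\}$ is not
uniformly integrable on $Q_T$. In particular, $a_*<\infty$.
\end{proposition}

We do not construct solutions with the exact kernel when $\chi M\geq8\pi$.
In that range, Theorem~\ref{thm:main} says that no family of global solutions,
exact or mollified, can satisfy (a). We also make no claim about large
deviations in weaker topologies when (b) fails.

\subsection{Related Literature}

With space--time white noise, the Dean--Kawasaki martingale problem has only
atomic solutions \cite{KLvR19}. For correlated noise, Fehrman and Gess built
the kinetic solution theory \cite{FG24} and the large deviation theory
\cite{FG23}. Wang, Wu and Zhang \cite{WWZ22} and Wu and Zhang \cite{WZ24}
added interactions of Ladyzhenskaya--Prodi--Serrin type. For Coulomb kernels,
Ji, Sun and Wu \cite{JSW26} obtained a restricted large deviation principle
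with a regularized square root.

The closest work is that of Ji \cite{Ji26}, who proved well-posedness and the
full principle for subcritical masses. The large deviation results in
\cite{FG23,JSW26,Ji26} rest on the entropy estimate. The noise produces
entropy at a rate of order $\eps K^{d+2}$ in dimension $d$, and these works
require that rate to vanish. We are not aware of an earlier large deviation
principle for \eqref{eq:dk} without this requirement, even for $V=0$. From
\cite{Ji26} we use the existence of stochastic solutions and the
deterministic results stated in Proposition~\ref{prop:ji}.

The $H^{-1}$ estimate for the Stratonovich equation, and the observation that
it makes $\log\rho$ integrable, are due to Fehrman \cite{Feh25}. That estimate
bounds the logarithmic It\^o correction. We need the correction to vanish,
under controls that are bounded only in $L^2$, and we prove this in
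Proposition~\ref{prop:vacuum}. The projections used there are instances of
partial balayage \cite{GR18}, and their structure comes from the
Lewy--Stampacchia inequality for the obstacle problem \cite{KS80}.

Several other ingredients are borrowed. The role of the energy equality in
large deviations with vanishing correlation length was studied for the
Navier--Stokes equations by Gess, Heydecker and Wu \cite{GHW23}. Our lower
bound uses the relative entropy method, as in \cite{Mar10,JSW26}. Our upper
bound uses F\"ollmer's drift \cite{Fol85} in the spirit of the
weak-convergence method \cite{BDM08}. The collapsing paths are built from the
classical Keller--Segel steady states of mass $8\pi$; see \cite{BCM08}.

\subsection{Organization and notation}

In the range $\eps K^2\to0$ the entropy production may diverge, so we use no
uniform entropy or free-energy estimate for the stochastic equation. We work
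with the $H^{-1}$ energy, which the noise produces at a rate of order
$\eps K^2$. We stop the solution when its $L^2(Q_t)$ norm reaches a fixed
level. Before that time the Coulomb drift acts as a bounded $L^2$ control.
Every weak limit then has finite Fisher information and satisfies the energy
equality, and this forces strong convergence. The mass condition is needed
only to ensure that the limiting path does not reach the stopping level.

Section~\ref{sec:analytic} contains the Coulomb estimates and the obstacle
problems. Section~\ref{sec:spde} proves the stochastic estimates, and
Section~\ref{sec:skeleton} proves compactness of approximate skeleton
solutions. Theorem~\ref{thm:local} is proved in Section~\ref{sec:ldp}, and the
remaining results in Section~\ref{sec:sharp}. Appendix~\ref{app:ito} derives
the required It\^o inequality from the kinetic formulation.

A \emph{density} is a nonnegative function on $\T^2$ of mass $M$. We write
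$\la\cdot,\cdot\ra$ for the spatial pairing, $\|\cdot\|_p$ for the norm of
$L^p(\T^2)$, and
\[
 \|f\|_{-1}=\|\nabla G*f\|_2,\qquad
 \cI(\rho)=4\|\nabla\sqrt\rho\|_2^2,\qquad
 \log_\pm r=\max\{\pm\log r,0\}.
\]
Constants $C$, and those implicit in $\lesssim$, may depend on $T$, $V$ and
$\rho_0$ but not on $\eps$, $K$ or $\eta$. We fix a smooth nondecreasing
function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on
$[2,\infty)$.

Let $(e_k)$ be the real orthonormal sine--cosine modes of frequency at most
$K$, including the constant, and let $P_K$ be the projection onto their span.
On a filtered probability space satisfying the usual conditions, the
$\alpha$th component of $W_K$ is $\sum_ke_k\beta^{k,\alpha}$, $\alpha=1,2$,
where the $\beta^{k,\alpha}$ are independent Brownian motions. The sums
\begin{equation}\label{eq:modes}
 F_K=\sum_ke_k^2\simeq K^2,\qquad N_K=\sum_k|\nabla e_k|^2\simeq K^4,
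 \qquad\sum_ke_k\nabla e_k=0
\end{equation}
are constant in space. We abbreviate
\[
 \kappa=\eps F_K,\qquad\nu=\eps N_K .
\]

\section{Coulomb estimates and an obstacle problem}\label{sec:analytic}

\subsection{Coulomb estimates}

For $0<r\leq1/8$, put $m_r(f)=\sup_x\int_{B_r(x)}|f|$.

\begin{lemma}[Coulomb estimates]\label{lem:coulomb}
For $f\in L^2(\T^2)$,
\begin{align}
 \|\nabla G*f\|_4^2&\lesssim\min\{\|f\|_1,\|f\|_{-1}\}\,\|f\|_2,
 \label{eq:hls}\\
 \|\nabla G*f\|_4^2&\leq C\,m_r(f)\|f\|_2+C_r\|f\|_{H^{-4}}^2 .
 \label{eq:localhls}
\end{align}
For every density $\rho$,
\begin{equation}\label{eq:drift}
 \int\rho\,|V_\eta*\rho|^2+\int\rho\,|\nabla G*\rho|^2
 \lesssim\|\rho\|_2^2\lesssim1+\cI(\rho).
\end{equation}
If $|f|\leq\rho+2M$, then
\begin{equation}\label{eq:entropy-potential}
 \|G*f\|_\infty\lesssim1+\int H(\rho),\qquad
 \|f\|_{-1}^2\lesssim\|f\|_1\Bigl(1+\int H(\rho)\Bigr).
\end{equation}
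Sets of densities with bounded entropy are relatively compact in $H^{-1}$.
\end{lemma}

\begin{proof}
Write $\nabla G=k+k'$, where $k'$ is smooth and
$|k(x)|\leq C|x|^{-1}\one_{B_r}(x)$. Following Hedberg \cite{Hed72}, split
$k*f$ at radius $s$. With $\mathcal M$ the maximal operator,
$|k*f|\lesssim s\mathcal Mf+m_r(f)/s$ for all $s>0$. Hence
$|k*f|^2\lesssim m_r(f)\mathcal Mf$, and the maximal inequality gives
\eqref{eq:localhls}. Fixing $r$ gives the first bound in \eqref{eq:hls}. The
second is Ladyzhenskaya's inequality.

The first inequality in \eqref{eq:drift} follows from H\"older's inequality
and \eqref{eq:hls}. The second is Ladyzhenskaya's inequality for $\sqrt\rho$.

Since $e^{|G|}\in L^1$, Young's inequality $\rho z\leq H(\rho)+e^z$ gives the
first bound in \eqref{eq:entropy-potential}. The second follows from
$\|f\|_{-1}^2=\la f,G*f\ra$, by truncation. Taking
$f=\rho\one_{\{\rho>A\}}$ with $A$ large shows that a set of bounded entropy
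is uniformly close in $H^{-1}$ to a bounded subset of $L^2$. This proves the
last assertion.
\end{proof}

We record two consequences. First, a weakly continuous path of densities
with bounded entropy is continuous in $H^{-1}$. Second, let $\rho$ be a path
of densities with $\int_0^T\cI(\rho)<\infty$, and put $v=V_\eta*\rho$. Then
$\rho$ and $\diver v=-\chi e^{\eta\Delta}(\rho-M)$ belong to $L^2(Q_T)$, while
$v\in L^4(Q_T)$ and $\nabla\rho=2\sqrt\rho\,\nabla\sqrt\rho\in L^{4/3}(Q_T)$.
Thus $\diver(\rho v)\in L^1(Q_T)$, and this function vanishes almost
everywhere on $\{\rho=0\}$. For smooth $b$ with bounded derivative,
\begin{equation}\label{eq:chain}
 b'(\rho)\diver(\rho v)
 =\diver\bigl(b(\rho)v\bigr)+\bigl(\rho b'(\rho)-b(\rho)\bigr)\diver v .
\end{equation}

\subsection{Projection away from vacuum}

For $0<\delta\leq M$, the set
\[
 \mathcal C_\delta=\{z\in H^{-1}:z\geq\delta,\ \la z,1\ra=M\}
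\]
is closed and convex. For $\rho\in H^{-1}$ of mass $M$, let $z_\delta$ be its
projection onto $\mathcal C_\delta$ in the distance $\|\cdot\|_{-1}$, and set
\[
 \cB_\delta(\rho)=\tfrac12\|\rho-z_\delta\|_{-1}^2,\qquad
 u_\delta=u_\delta[\rho]=G*(\rho-z_\delta).
\]
For $\delta=M$ these are $\frac12\|\rho\|_{-1}^2$ and $G*\rho$. As for any
projection in a Hilbert space, $\rho\mapsto\rho-z_\delta$ is $1$-Lipschitz.
Hence $u_\delta$ is Lipschitz from $H^{-1}$ to $H^1$. Using $z_\delta$ as a
competitor for $\rho'$ gives
\begin{equation}\label{eq:taylor}
 \cB_\delta(\rho')\leq\cB_\delta(\rho)+\la u_\delta[\rho],\rho'-\rho\ra
 +\tfrac12\|\rho'-\rho\|_{-1}^2 .
\end{equation}
For a density $\rho$, the competitor $(1-\delta/M)\rho+\delta$ gives
\begin{equation}\label{eq:Binitial}
 \cB_\delta(\rho)\leq\frac{\delta^2}{2M^2}\|\rho\|_{-1}^2 .
\end{equation}

The following structure formula is classical; see \cite{KS80,GR18}. We include
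its short proof.

\begin{lemma}[Structure of the projection]\label{lem:obstacle}
Let $\rho\in L^2$ be a density. There is a measurable set $\Omega_\delta$
such that, almost everywhere, $z_\delta=\delta$ on $\Omega_\delta$, while
$z_\delta=\rho$ and $\nabla u_\delta=0$ outside $\Omega_\delta$.
Consequently,
\begin{equation}\label{eq:obstacle}
 -\Delta u_\delta=(\rho-\delta)\one_{\Omega_\delta},\qquad
 \|\Delta u_\delta\|_1\leq2\delta,\qquad
 \la\rho,-\Delta u_\delta\ra=\|\Delta u_\delta\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\delta=M$ take $\Omega_\delta=\T^2$. Otherwise $f=\rho-\delta$ has
positive mean, so $\frac12\int|\nabla w|^2+\int fw$ has a minimizer $w$ among
nonnegative functions in $H^1$. The distribution $\sigma=f-\Delta w$ satisfies
$\sigma\geq0$ and $\la\sigma,w\ra=0$. For smooth $\varphi\geq0$ and $t>0$,
compare $w$ with $(w-t\varphi)_+=w-t\varphi+(t\varphi-w)_+$. Since
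$0\leq(t\varphi-w)_+\leq t\varphi$, we obtain
\[
 0\leq-t\la\sigma,\varphi\ra+t\int f_+\varphi
 +\frac{t^2}2\|\nabla\varphi\|_2^2 .
\]
Thus $0\leq\sigma\leq f_+$ and $w\in H^2$. Put $\Omega_\delta=\{w>0\}$. Then
$\sigma=0$ on $\Omega_\delta$, while $\nabla w$ and $\Delta w$ vanish almost
everywhere on its complement.

The function $z=\delta+\sigma=\rho-\Delta w$ belongs to $\mathcal C_\delta$,
and $G*(\rho-z)$ equals $-w$ up to a constant. For $z'\in\mathcal C_\delta$,
\[
 \la G*(\rho-z),z'-z\ra=-\la w,z'-\delta\ra\leq0 .
\]
Hence $z=z_\delta$, which proves the structure formula and the first identity
in \eqref{eq:obstacle}. The function $(\rho-\delta)\one_{\Omega_\delta}$ has
mean zero, and its negative part is at most $\delta$. This gives the other
two statements.
\end{proof}

The next lemma is the key point. Potentials at different dyadic levels are
almost orthogonal in $L^2(\rho)$.

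\begin{lemma}[Almost orthogonality]\label{lem:orthogonal}
Let $\rho\in L^2$ be a density, let $\delta_i=2^{-i}M$, and put
\[
 U_n=\sum_{i=0}^n\frac{u_{\delta_i}}{\delta_i},\qquad
 D_n=\sum_{i=0}^n\frac{\|\Delta u_{\delta_i}\|_2^2}{\delta_i}.
\]
There is an absolute constant $C_0$, independent of $n$, such that
\[
 \int\rho\,|\nabla U_n|^2\leq C_0(D_n+M).
\]
\end{lemma}

\begin{proof}
Write $u_i=u_{\delta_i}$, $\Omega_i=\Omega_{\delta_i}$ and
$E_i=\delta_i+\delta_i^{-1}\|\Delta u_i\|_2^2$. By \eqref{eq:hls} and
\eqref{eq:obstacle},
\[
 \|\nabla u_i\|_4\leq C\delta_i^{3/4}E_i^{1/4},\qquad
 \|\rho\one_{\Omega_i}\|_2\leq\delta_i+\|\Delta u_i\|_2
 \leq2\delta_i^{1/2}E_i^{1/2}.
\]
Let $i\geq l$. Since $\nabla u_i$ vanishes outside $\Omega_i$, H\"older's
inequality gives
\[
 \frac1{\delta_i\delta_l}\int\rho\,|\nabla u_i||\nabla u_l|
 \leq C\Bigl(\frac{\delta_i}{\delta_l}\Bigr)^{1/4}E_i^{3/4}E_l^{1/4}
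 \leq C\,2^{-(i-l)/4}(E_i+E_l).
\]
Sum over $i\geq l$ and use $\sum_iE_i\leq D_n+2M$.
\end{proof}

\section{Stochastic estimates without entropy dissipation}\label{sec:spde}

In this section $\eps$, $K$ and $\eta$ are fixed, and $v=V_\eta*\rho$.

\subsection{Stochastic kinetic formulation}

\begin{definition}[Stochastic kinetic solution]\label{def:kinetic}
A stochastic kinetic solution of \eqref{eq:dk} is an adapted process of
densities with $\rho(0)=\rho_0$ such that, almost surely,
$\rho\in C([0,T];L^1)$ and $\int_0^T\cI(\rho)<\infty$. In addition, there is a
random nonnegative Radon measure $q$ on $\T^2\times(0,\infty)\times[0,T]$ with
the following two properties.

First, along some deterministic sequence $2\leq R_n\to\infty$,
\begin{equation}\label{eq:tail}
 q\bigl(\T^2\times[R_n,R_n+1]\times[0,T]\bigr)\longrightarrow0
 \quad\text{in probability}.
\end{equation}
Second, let $b(0)=0$ and $b'\in C_c^\infty(0,\infty)$, and put
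$L_b(r)=\int_1^rb'(s)s^{-1}\dd s$. For every $\varphi\in C^\infty(\T^2)$,
almost surely for all $t$,
\begin{equation}\label{eq:kinetic}
\begin{aligned}
 \la b(\rho(t)),\varphi\ra={}&\la b(\rho_0),\varphi\ra
 +\int_0^t\Bigl\la b(\rho)+\frac\kappa8L_b(\rho),\Delta\varphi\Bigr\ra\dd s
 -\int_{\{s\leq t\}}\varphi(x)b''(\xi)\,q(\mathrm dx\dd\xi\dd s)\\
 &+\int_0^t\Bigl\la\frac\nu2\rho b''(\rho)-b'(\rho)\diver(\rho v),
 \varphi\Bigr\ra\dd s
 -\sqrt\eps\sum_{k,\alpha}\int_0^t
 \bigl\la b'(\rho)\partial_\alpha(e_k\sqrt\rho),\varphi\bigr\ra
 \dd\beta^{k,\alpha}.
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}[Relation with earlier definitions]
We have kept only those clauses of the usual definitions
\cite{FG24,WWZ22,Ji26} that we need. Identity \eqref{eq:kinetic} is the
kinetic equation tested with $\varphi(x)b'(\xi)$. In
\cite[Definition~3.1]{Ji26}, the measure of $[R,R+1]$ tends to zero in
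expectation up to stopping times $\sigma_m$. Almost surely $\sigma_m=T$ for
large $m$, so that condition implies \eqref{eq:tail}.
\end{remark}

\begin{lemma}[Convex renormalizations]\label{lem:convex}
Let $S$ vanish near zero, with $0\leq S''\in C_c^\infty(0,\infty)$, and put
$\tilde S(r)=\int_0^r\sqrt s\,S''(s)\dd s$. Almost surely for all $t$,
\begin{equation}\label{eq:convex}
\begin{aligned}
 \int S(\rho(t))+\int_{\{s\leq t\}}S''\dd q
 ={}&\int S(\rho_0)+\int_{Q_t}\Bigl[\frac\nu2\rho S''(\rho)
 -\bigl(\rho S'(\rho)-S(\rho)\bigr)\diver v\Bigr]\\
 &-\sqrt\eps\int_0^t\la\tilde S(\rho),\diver\dd W_K\ra .
\end{aligned}
\end{equation}
Moreover, $\sup_{t\leq T}\int H(\rho(t))<\infty$ almost surely. In
particular, $\rho\in\cX$ almost surely.
\end{lemma}

\begin{proof}
In \eqref{eq:kinetic} take $\varphi=1$ and
$b'(r)=S'(r)(1-\theta(r-R_n+1))$, and let $n\to\infty$. The additional
$q$-term vanishes by \eqref{eq:tail}. The other integrands converge by
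dominated convergence. Identity \eqref{eq:chain} and an integration by parts
in the martingale then give \eqref{eq:convex}.

Now choose $S_m''(r)=\theta(r)(1-\theta(r/m))/r$. Then $rS_m''\leq1$,
$0\leq rS_m'-S_m\leq r$ and $\tilde S_m\leq2\sqrt r$. The bracket of the
martingale is at most $4\nu MT$, and $\rho\diver v\in L^1(Q_T)$. Hence
$\sup_t\int S_m(\rho(t))$ is bounded in probability, uniformly in $m$. The
functions $S_m$ increase to a function asymptotic to $r\log r$, and monotone
convergence gives the entropy bound.
\end{proof}

This entropy bound depends on $\nu$. We use it only qualitatively.

\subsection{The It\^o inequality}

\begin{proposition}[It\^o inequality for the projections]\label{prop:ito}
Almost surely $\log\rho\in L^1(Q_T)$ and, in $H^{-4}$ for all $t$,
\begin{equation}\label{eq:weak}
 \rho(t)=\rho_0+\int_0^t\Bigl[\Delta\Bigl(\rho+\frac\kappa8\log\rho\Bigr)
 -\diver(\rho v)\Bigr]\dd s-\sqrt\eps\int_0^t\diver(\sqrt\rho\dd W_K).
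\end{equation}
There is a constant $C_M$ such that, for each $\delta\in(0,M]$, almost surely
for all $t$,
\begin{equation}\label{eq:ito}
\begin{aligned}
 &\cB_\delta(\rho(t))+\int_0^t\|\Delta u_\delta\|_2^2\dd s
 +\frac{\kappa\delta}8\int_{Q_t}\log_-\rho\\
 &\qquad\leq\cB_\delta(\rho_0)+C_M\kappa t
 +\int_0^t\bigl\la\sqrt\rho\,\nabla u_\delta,\
 \sqrt\rho\,v\dd s+\sqrt\eps\dd W_K\bigr\ra,
\end{aligned}
\end{equation}
where $u_\delta=u_\delta[\rho(s)]$.
\end{proposition}

Formally, \eqref{eq:ito} follows by testing \eqref{eq:weak} with $u_\delta$.
The logarithm gives a good term because $\Delta u_\delta=\delta-\rho$ where
$\rho<\delta$. By \eqref{eq:taylor}, the It\^o trace is at most one half of
\begin{equation}\label{eq:trace}
 \eps\sum_{k,\alpha}\|\partial_\alpha(e_k\sqrt\rho)\|_{-1}^2
 \leq\eps\sum_k\|e_k\sqrt\rho\|_2^2=\kappa M .
\end{equation}
The proof is given in Appendix~\ref{app:ito}.

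\subsection{The vacuum estimate}

A \emph{tilt} is a pair $(\Qq,g)$, where $\Qq$ is a probability measure
equivalent to $\Pp$ and $g=P_Kg$ is predictable, such that the coordinates of
\[
 \widetilde W_K=W_K-\eps^{-1/2}\int_0^\cdot g\dd s
\]
are independent Brownian motions under $\Qq$ for the given filtration. For a
path $\rho\in\cX$, set
\[
 \tau_R(\rho)=T\wedge\inf\{t:\|\rho\|_{L^2(Q_t)}^2\geq R\}.
\]
To measure how far a path of densities is from solving the skeleton equation
on $[0,\tau]$, put $j=\rho(V_\eta*\rho)+\sqrt\rho\,g$ and
\begin{equation}\label{eq:err}
\begin{aligned}
 \Err_\eta(\rho,g,\tau)={}&\sup_{t\leq\tau}
 \Bigl\|\rho(t)-\rho_0-\int_0^t(\Delta\rho-\diver j)\dd s\Bigr\|_{H^{-4}}\\
 &+\sup_{t\leq\tau}\Bigl(\tfrac12\|\rho(t)\|_{-1}^2-\tfrac12\|\rho_0\|_{-1}^2
 +\int_0^t\bigl[\|\rho-M\|_2^2-\la j,\nabla G*\rho\ra\bigr]\dd s\Bigr)_+ .
\end{aligned}
\end{equation}

\begin{proposition}[The It\^o correction vanishes]\label{prop:vacuum}
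Let $\kappa\leq1/2$, and let $(\Qq,g)$ be a tilt with
$\E_\Qq\|g\|_{L^2(Q_T)}^2\leq N$. For every $R>0$, with
$\tau_R=\tau_R(\rho)$,
\[
 \E_\Qq\Bigl[\kappa\int_{Q_{\tau_R}}|\log\rho|
 +\Err_\eta(\rho,g,\tau_R)\Bigr]\lesssim\frac{1+N+R}{\log(1/\kappa)} .
\]
\end{proposition}

\begin{proof}
Put $h=\sqrt\rho\,v+g$. By \eqref{eq:drift},
$\E_\Qq\int_{Q_{\tau_R}}|h|^2\lesssim N+R$.

Let $n=\lfloor\log_2(1/\kappa)\rfloor$ and $\delta_i=2^{-i}M$. Divide
\eqref{eq:ito} at level $\delta_i$ by $\delta_i$ and sum over $0\leq i\leq n$.
The initial terms sum to at most $\|\rho_0\|_{-1}^2/M$ by
\eqref{eq:Binitial}, and $\kappa\sum_{i\leq n}\delta_i^{-1}\leq2/M$. In the
notation of Lemma~\ref{lem:orthogonal},
\[
 \int_0^tD_n\dd s+\frac{(n+1)\kappa}8\int_{Q_t}\log_-\rho
 \leq C+\int_0^t\la\sqrt\rho\,\nabla U_n,h\ra\dd s
 +\sqrt\eps\int_0^t\la\sqrt\rho\,\nabla U_n,\mathrm d\widetilde W_K\ra .
\]
That lemma and Young's inequality give
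$\la\sqrt\rho\,\nabla U_n,h\ra\leq D_n+M+\frac{C_0}4\|h\|_2^2$, so $D_n$ is
absorbed. Stop at $\tau_R$, localize the $\Qq$-local martingale, take
expectations, and remove the localization by monotone convergence. We obtain
\[
 (n+1)\,\E_\Qq\Bigl[\kappa\int_{Q_{\tau_R}}\log_-\rho\Bigr]\lesssim1+N+R .
\]
Since $\int\log_+\rho\leq M$, this proves the bound on the logarithm.

By \eqref{eq:weak} and $L^1\subset H^{-2}$, the first term in \eqref{eq:err}
is at most
\[
 C\kappa\int_{Q_{\tau_R}}|\log\rho|
 +C\sup_{t\leq T}\Bigl\|\sqrt\eps\int_0^t
 \diver(\sqrt\rho\dd\widetilde W_K)\Bigr\|_{-1}.
\]
By \eqref{eq:trace} and Doob's inequality, the supremum has second moment at
most $4\kappa MT$. By \eqref{eq:ito} with $\delta=M$, the second term in
\eqref{eq:err} is at most
\[
 C_M\kappa T+\sup_{t\leq\tau_R}\Bigl|\sqrt\eps\int_0^t
 \la\sqrt\rho\,\nabla G*\rho,\mathrm d\widetilde W_K\ra\Bigr| .
\]
By Bessel's inequality and \eqref{eq:drift}, this martingale has bracket at
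most $C\eps R\leq C\kappa R$. Since $\sqrt\kappa\lesssim1/\log(1/\kappa)$, the
proof is complete.
\end{proof}

\section{The skeleton equation: energy equality and compactness}
\label{sec:skeleton}

\subsection{Entropy solutions}

\begin{definition}[Entropy solution]\label{def:skeleton}
Let $g\in L^2(Q_\tau;\R^2)$. An entropy solution on $[0,\tau]$ is a weakly
continuous path of densities that starts at $\rho_0$, solves
\eqref{eq:skeleton} in distributions, and satisfies
$\sup_{t\leq\tau}\int H(\rho(t))+\int_0^\tau\cI(\rho)<\infty$.
\end{definition}

This is \cite[Definition~4.1]{Ji26}, with the weakly continuous
representative chosen. We quote the following result from
\cite[Propositions~4.4 and~5.3, and Lemma~2.4]{Ji26}.

\begin{proposition}[Ji]\label{prop:ji}
For every mass, every horizon $\tau$ and every $g\in L^2(Q_\tau;\R^2)$, there
is at most one entropy solution on $[0,\tau]$. If $\chi M<8\pi$, an entropy
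solution exists on $[0,T]$ for every $g\in L^2(Q_T;\R^2)$, and
$\sup_t\int H(\rho(t))+\int_0^T\cI(\rho)$ is bounded uniformly over bounded
sets of controls.
\end{proposition}

Extending controls by zero and using \eqref{eq:drift}, we deduce that
\begin{equation}\label{eq:subcritical}
 \chi M<8\pi\quad\Longrightarrow\quad a_*=\infty .
\end{equation}

The next lemma recovers the Fisher information in the limit, although the
approximations have no uniform Fisher bound. The convexity argument is
standard.

\begin{lemma}[Regularity and energy equality]\label{lem:regularity}
Let $\rho$ be a weakly continuous path of nonnegative measures of mass $M$
with $\rho(0)=\rho_0$ and $\rho\in L^2(Q_\tau)$. Suppose that
$\partial_t\rho=\Delta\rho-\diver j$, where $j=\sqrt\rho\,h$ and
$h\in L^2(Q_\tau;\R^2)$. Then, for all $t\leq\tau$,
\begin{gather}
 \int H(\rho(t))+\frac12\int_0^t\cI(\rho)\dd s
 \leq\int H(\rho_0)+\frac12\int_{Q_t}|h|^2,\label{eq:entropy}\\
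 \frac12\|\rho(t)\|_{-1}^2+\int_0^t\|\rho-M\|_2^2\dd s
 =\frac12\|\rho_0\|_{-1}^2+\int_0^t\la j,\nabla G*\rho\ra\dd s .
 \label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
For $\sigma>0$, the function $\rho^\sigma=e^{\sigma\Delta}\rho$ is smooth in
space and bounded away from zero. It solves the same equation with flux
$j^\sigma=e^{\sigma\Delta}j$. By Cauchy--Schwarz,
$|j^\sigma|^2\leq\rho^\sigma e^{\sigma\Delta}|h|^2$. Hence
\[
 \frac{\mathrm d}{\mathrm dt}\int H(\rho^\sigma)+\cI(\rho^\sigma)
 =\la j^\sigma,\nabla\log\rho^\sigma\ra
 \leq\tfrac12\cI(\rho^\sigma)+\tfrac12\|h\|_2^2 .
\]
Jensen's inequality at time zero and lower semicontinuity give
\eqref{eq:entropy}. Identity \eqref{eq:energy} holds for
$(\rho^\sigma,j^\sigma)$. It passes to the limit because
$j\in L^{4/3}(Q_\tau)$ and, by \eqref{eq:hls}, $\nabla G*\rho\in L^4(Q_\tau)$.
\end{proof}

In particular, every entropy solution on $[0,\tau]$ has
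$\Err_0(\rho,g,\tau)=0$.

\subsection{Compactness of approximate solutions}

\begin{proposition}[Strong compactness]\label{prop:compact}
Let $\rho^n\in\cX$ be paths of densities starting at $\rho_0$. Let
$\tau_n\in[0,T]$, $\eta_n\to0$, and $g_n\rightharpoonup g$ weakly in
$L^2(Q_T;\R^2)$. Suppose that
\[
 \sup_n\|\rho^n\|_{L^2(Q_{\tau_n})}<\infty,\qquad
 \Err_{\eta_n}(\rho^n,g_n,\tau_n)\longrightarrow0 .
\]
Then, along a subsequence, $\tau_n\to\tau$, and there is an entropy solution
$\rho$ on $[0,\tau]$ with control $g$ such that
\[
 \rho^n\one_{[0,\tau_n]}\to\rho\one_{[0,\tau]}\ \text{ in }L^2(Q_T),\qquad
 \rho^n(\cdot\wedge\tau_n)\to\rho(\cdot\wedge\tau)\ \text{ in }C([0,T];H^{-1}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the weak limit.} Put
\[
 h_n=\bigl(\sqrt{\rho^n}\,V_{\eta_n}*\rho^n+g_n\bigr)\one_{[0,\tau_n]},
 \qquad j_n=\sqrt{\rho^n}\,h_n .
\]
By \eqref{eq:drift}, $h_n$ is bounded in $L^2(Q_T)$. Hence $j_n$ is bounded in
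$L^{4/3}(Q_T)$ and in $L^2(0,T;L^1)$. The first term in \eqref{eq:err} gives
\[
 \|\rho^n(t)-\rho^n(s)\|_{H^{-4}}\leq C|t-s|^{1/2}+o(1),\qquad s,t\leq\tau_n,
\]
with $o(1)$ uniform in $s,t$. Nonnegative measures of mass $M$ form a compact
subset of $H^{-4}$. By Arzel\`a--Ascoli we may therefore assume that
$\tau_n\to\tau$ and
\begin{equation}\label{eq:weaklimit}
 \rho^n(\cdot\wedge\tau_n)\to\rho(\cdot\wedge\tau)
 \quad\text{in }C([0,T];H^{-4}).
\end{equation}
We may also assume that $\rho^n\one_{[0,\tau_n]}\rightharpoonup
\rho\one_{[0,\tau]}$ in $L^2(Q_T)$ and $j_n\rightharpoonup j$ in
$L^{4/3}(Q_T)$. Then $\partial_t\rho=\Delta\rho-\diver j$ on $[0,\tau]$. For
smooth vector fields $\psi$, Cauchy--Schwarz gives
\[
 \Bigl|\int_{Q_T}j\cdot\psi\Bigr|
 \leq\sup_n\|h_n\|_{L^2(Q_T)}\Bigl(\int_{Q_\tau}\rho|\psi|^2\Bigr)^{1/2}.
\]
By the Riesz representation theorem, $j=\sqrt\rho\,h$ with
$h\in L^2(Q_\tau;\R^2)$. Lemma~\ref{lem:regularity} now shows that $\rho$ has
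bounded entropy and finite integrated Fisher information, and that it
satisfies \eqref{eq:energy}. In particular, $\rho\in C([0,\tau];H^{-1})$.

\emph{Step 2: convergence of the fields.} Let
$w_n=\rho^n\one_{[0,\tau_n]}-\rho\one_{[0,\tau]}$. Testing
\eqref{eq:weaklimit} with translates of a smooth cutoff gives
\[
 \limsup_n\,\sup_tm_r(w_n(t))\leq2\sup_{t\leq\tau}m_{2r}(\rho(t)).
\]
The right-hand side tends to zero as $r\to0$, by the entropy bound.
Moreover, $w_n$ is bounded in $L^2(Q_T)$, and
$\int_0^T\|w_n\|_{H^{-4}}^4\to0$ by bounded convergence. Square
\eqref{eq:localhls}, integrate in time, and let $n\to\infty$ and then
$r\to0$. This gives
\begin{equation}\label{eq:fields}
 \nabla G*w_n\longrightarrow0\quad\text{in }L^4(Q_T).
\end{equation}

\emph{Step 3: strong convergence.} Let $t_n\leq\tau_n$ and $t_n\to t$, possibly
along a further subsequence. By \eqref{eq:fields},
$\int_0^{t_n}\la j_n,\nabla G*\rho^n\ra\to\int_0^t\la j,\nabla G*\rho\ra$.
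Comparing the second term in \eqref{eq:err} with \eqref{eq:energy}, we find
\[
 \limsup_n\Bigl[\tfrac12\|\rho^n(t_n)\|_{-1}^2
 +\int_0^{t_n}\|\rho^n-M\|_2^2\Bigr]
 \leq\tfrac12\|\rho(t)\|_{-1}^2+\int_0^t\|\rho-M\|_2^2 .
\]
Each of the two terms is weakly lower semicontinuous, so each converges.
Weak convergence together with convergence of norms is strong convergence.
Taking $t_n=\tau_n$ gives the convergence in $L^2(Q_T)$. Since $t_n$ is
arbitrary and $\rho$ is continuous in $H^{-1}$, we also get uniform
convergence in $H^{-1}$.

Finally, $\sqrt{\rho^n}\one_{[0,\tau_n]}\to\sqrt\rho\,\one_{[0,\tau]}$ and
$\one_{[0,\tau_n]}V_{\eta_n}*\rho^n\to\one_{[0,\tau]}V*\rho$ in $L^4(Q_T)$.
Hence $j=\rho(V*\rho)+\sqrt\rho\,g$ on $[0,\tau]$, and $\rho$ is an entropy
solution with control $g$.
\end{proof}

\section{Controlled convergence and the large deviation bounds}\label{sec:ldp}

We now prove Theorem~\ref{thm:local}, so $\kappa\to0$ in this section. Write
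$\Ent(\Qq|\Pp)$ for relative entropy. In both bounds we apply
Proposition~\ref{prop:compact} to individual sample paths with small error.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(i)}]
Let $\bar\rho\in O$ be an entropy solution with control $g$, and fix
$R>\|\bar\rho\|_{L^2(Q_T)}^2$. Define
\[
 \frac{\mathrm d\Qq_\eps}{\mathrm d\Pp}
 =\exp\Bigl(\eps^{-1/2}\int_0^T\la g,\mathrm dW_K\ra
 -\frac1{2\eps}\|P_Kg\|_{L^2(Q_T)}^2\Bigr).
\]
Then $(\Qq_\eps,P_Kg)$ is a tilt, and
$\eps\Ent(\Qq_\eps|\Pp)\leq\frac12\|g\|_{L^2(Q_T)}^2$.

We claim that $\Qq_\eps(\rho^\eps\in O)\to1$. If not,
Proposition~\ref{prop:vacuum} provides $\eps_n\to0$ and sample paths
$\rho^n\notin O$ with
\[
 \Err_{\eta(\eps_n)}\bigl(\rho^n,P_{K(\eps_n)}g,\tau_n\bigr)\to0,
 \qquad\tau_n=\tau_R(\rho^n).
\]
Since $P_{K(\eps_n)}g\to g$, Proposition~\ref{prop:compact} gives a
subsequential limit that is an entropy solution on some $[0,\tau]$ with
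control $g$. By Proposition~\ref{prop:ji}, it is the restriction of
$\bar\rho$. Thus
$\|\rho^n\|_{L^2(Q_{\tau_n})}^2\to\|\bar\rho\|_{L^2(Q_\tau)}^2<R$, which forces
$\tau_n=T$ for large $n$. But then $\rho^n\to\bar\rho$ in $\cX$, a
contradiction.

The entropy inequality
\[
 \log\Pp(\rho^\eps\in O)\geq
 -\frac{\Ent(\Qq_\eps|\Pp)+\log2}{\Qq_\eps(\rho^\eps\in O)}
\]
now gives the lower bound $-\frac12\|g\|_{L^2(Q_T)}^2$. Optimize over $g$ and
$\bar\rho$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(ii)}]
Let $A_\eps=\{\rho^\eps\in F\}$, and suppose that
$\Pp(A_\eps)\geq e^{-a/\eps}$ along a sequence $\eps\to0$, for some
$a\in(0,\infty)$. Put
\[
 \Qq_\eps=(1-\eps)\,\Pp(\,\cdot\,|A_\eps)+\eps\,\Pp .
\]
Its density lies between $\eps$ and $e^{a/\eps}$, so
$\Ent(\Qq_\eps|\Pp)\leq a/\eps$. Also $\Qq_\eps(A_\eps)\geq1-\eps$.

Let $\beta=(\beta^{k,\alpha})$. By Girsanov's theorem there is a predictable
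process $\phi$ such that $\beta-\int\phi\dd s$ is a Brownian motion under
$\Qq_\eps$. For bounded predictable $f$, the variable
$\exp(\int f\cdot\mathrm d\beta-\frac12\int|f|^2)$ has $\Pp$-expectation one.
Hence
\[
 \E_{\Qq_\eps}\Bigl[\int_0^Tf\cdot\mathrm d\beta-\frac12\int_0^T|f|^2\Bigr]
 \leq\Ent(\Qq_\eps|\Pp).
\]
Take $f=\phi\one_{\{|\phi|\leq m\}}$ and let $m\to\infty$. The field $g_\eps$
with components $\sqrt\eps\sum_k\phi^{k,\alpha}e_k$ then defines a tilt with
$\frac12\E_{\Qq_\eps}\|g_\eps\|_{L^2(Q_T)}^2\leq a$.

Fix $a'>a$ and $R>0$. By Markov's inequality,
$\frac12\|g_\eps\|_{L^2(Q_T)}^2\leq a'$ with $\Qq_\eps$-probability at least
$1-a/a'$. By Proposition~\ref{prop:vacuum}, the error up to $\tau_R$ tends to
zero in $\Qq_\eps$-probability. We can therefore select $\eps_n\to0$ and sample
paths $(\rho^n,g_n)$ such that, with $\tau_n=\tau_R(\rho^n)$,
\[
 \rho^n\in F,\qquad\tfrac12\|g_n\|_{L^2(Q_T)}^2\leq a',\qquad
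 \Err_{\eta(\eps_n)}(\rho^n,g_n,\tau_n)\to0 .
\]
Pass to a subsequence along which $g_n\rightharpoonup g$, and apply
Proposition~\ref{prop:compact}. The limit $\rho$ is an entropy solution on
$[0,\tau]$ with a control of cost at most $a'$. There are two cases.
\begin{itemize}[leftmargin=2em]
\item If $\tau_n=T$ infinitely often, then $\tau=T$ and $\rho\in F$. Hence
$\inf_FI\leq a'$.
\item Otherwise $\|\rho^n\|_{L^2(Q_{\tau_n})}^2=R$ for large $n$. Then
$\|\rho\|_{L^2(Q_\tau)}^2=R$, and $a_R\leq a'$.
\end{itemize}
Letting $a'\downarrow a$ and $R\to\infty$ gives $\min\{\inf_FI,a_*\}\leq a$.
If $F$ is bounded in $L^2(Q_T)$, the second case cannot occur for large $R$,
and so $\inf_FI\leq a$.
\end{proof}

\subsection{Sublevel sets and the probability of collapse}

\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(iii)--(iv)}]
Let $a<a_*$ and choose $R$ with $a<a_R$. Given $\rho^n$ with
$I(\rho^n)\leq a$, choose controls of cost at most $a+1/n$. For large $n$ we
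have $\|\rho^n\|_{L^2(Q_T)}^2<R$, and the errors vanish by
Lemma~\ref{lem:regularity}. Proposition~\ref{prop:compact} with $\tau_n=T$
gives a subsequence converging in $\cX$. Its limit has action at most $a$ by
weak lower semicontinuity of the norm. This proves (iii).

The set $F=\{\|\rho\|_{L^2(Q_T)}^2\geq R\}$ is closed and $\inf_FI\geq a_R$.
By (ii), the upper limit in (iv) is at most $-a_R$. Conversely, take an
entropy solution on some $[0,t]$ with $\|\rho\|_{L^2(Q_t)}^2\geq R+1$. Apply
(i), with horizon $t$, to the open set $\{\|\cdot\|_{L^2(Q_t)}^2>R\}$.
Optimizing over such solutions shows that the lower limit is at least
$-a_{R+1}$. This proves (iv).
\end{proof}

\section{Sharpness of the scaling and of the mass condition}\label{sec:sharp}

\subsection{Loss of tightness}

We test the kinetic equation against a fast process driven by the same noise.
The quadratic covariation is of order $\nu$. If the densities were strongly
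compact, no other term could balance it.

\begin{proof}[Proof of Proposition~\ref{prop:nontight}]
Suppose that the laws are tight, and drop the index $n$. Since $\kappa$ is
bounded below and $\nu\simeq\kappa K^2$,
\begin{equation}\label{eq:scales}
 \nu\to\infty,\qquad(1+\kappa)K^2\leq C\nu .
\end{equation}
We write $o_\Pp(1)$ for terms that tend to zero in probability. Fix $b$ as in
Definition~\ref{def:kinetic}, with $b'\geq0$, and fix $\Lambda\geq1$. Put
$\gamma=\Lambda^2\nu$ and let
\[
 \dd Y=-\frac\gamma2Y\dd t-\sqrt{\gamma/N_K}\,\diver\dd W_K,\qquad Y(0)=0 .
\]
For each $x$, $Y(\cdot,x)$ is an Ornstein--Uhlenbeck process with standard
normal invariant law, run at speed $\gamma$. The Gaussian variables
$Y$, $K^{-1}\nabla Y$ and $K^{-2}\Delta Y$ have variances bounded uniformly in
$t$, $x$ and $n$.

The processes $b(\rho)$ and $\sin Y$ are continuous semimartingales in
$H^{-4}$ and $H^4$, respectively. By \eqref{eq:modes}, their covariation has
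density
\[
 \sqrt{\eps\gamma/N_K}\sum_{k,\alpha}
 \bigl\la b'(\rho)\partial_\alpha(e_k\sqrt\rho),\cos Y\,\partial_\alpha e_k\bigr\ra
 =\Lambda\nu\,\la b'(\rho)\sqrt\rho,\cos Y\ra .
\]
It\^o's product rule and \eqref{eq:kinetic} therefore give
\begin{equation}\label{eq:product}
\begin{aligned}
 \Lambda\nu\int_{Q_T}b'(\rho)\sqrt\rho\,\cos Y
 ={}&\int b''(\xi)\sin Y\dd q-\frac\nu2\int_{Q_T}\rho b''(\rho)\sin Y\\
 &+\frac\gamma2\int_{Q_T}b(\rho)(Y\cos Y+\sin Y)
 -\int_{Q_T}\Bigl(b(\rho)+\frac\kappa8L_b(\rho)\Bigr)\Delta\sin Y\\
 &+\la b(\rho(T)),\sin Y(T)\ra
 +\int_{Q_T}b'(\rho)\diver(\rho v)\sin Y+\mathcal N_T,
\end{aligned}
\end{equation}
where $\mathcal N$ is a continuous local martingale. We divide by $\nu$ and
treat the three lines on the right in turn.

\emph{First line.} Choose $S$ as in Lemma~\ref{lem:convex} with
$S''\geq|b''|$, and put $C_b=\frac T2\sup_rrS''(r)$. In \eqref{eq:convex}, the
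functions $rS'-S$ and $\tilde S$ are bounded, $\|\diver v\|_1\leq2|\chi|M$, and
the martingale has bracket $O(\nu)$. Hence
$\nu^{-1}\int|b''|\dd q\leq C_b+o_\Pp(1)$. The first line thus contributes at
most $2C_b+o_\Pp(1)$. The constant $C_b$ does not depend on $\Lambda$.

\emph{Second line and left-hand side.} Let $Z$ be one of the fields
\[
 Y\cos Y+\sin Y,\qquad\cos Y-e^{-1/2},\qquad K^{-2}\Delta\sin Y .
\]
Each is bounded in $L^2(\Omega\times Q_T)$, and
$\int_{Q_T}Z\psi=o_\Pp(1)$ for every smooth $\psi$. For the first two fields
this is the ergodic theorem, since $\gamma\to\infty$ and both have mean zero
under the standard normal law. For the third, move the Laplacian onto $\psi$.

If $\Phi$ is bounded and continuous, the laws of $\Phi(\rho)$ are tight in
$L^2(Q_T)$. Covering a compact set by finitely many small balls with smooth
centers shows that $\int_{Q_T}\Phi(\rho)Z=o_\Pp(1)$. We apply this with
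$\Phi=b$, $\Phi=L_b$ and $\Phi(r)=b'(r)\sqrt r$. By \eqref{eq:scales}, the second
line contributes $o_\Pp(1)$. The left-hand side becomes
$\Lambda e^{-1/2}\int_{Q_T}b'(\rho)\sqrt\rho+o_\Pp(1)$.

\emph{Third line.} The endpoint term is bounded. By \eqref{eq:chain} and
$\|v\|_{3/2}\leq\|V\|_{3/2}M$, the Coulomb term is at most
$C\int_0^T(1+\|\nabla Y\|_3)\dd t$. This has expectation $O(K)=o(\nu)$.

For the martingale, let $B(r)=\int_0^rb'(s)/(2\sqrt s)\dd s$, which is bounded.
Then
\[
 \bigl\la b'(\rho)\partial_\alpha(e_k\sqrt\rho),\sin Y\bigr\ra
 =\bigl\la b'(\rho)\sqrt\rho-B(\rho),\sin Y\,\partial_\alpha e_k\bigr\ra
 -\bigl\la B(\rho)e_k,\partial_\alpha\sin Y\bigr\ra .
\]
Including the martingale part of $\sin Y$, the expected bracket of
$\mathcal N$ is $O(\nu+\kappa K^2+\gamma)=O(\nu)$. The third line contributes
$o_\Pp(1)$.

We have shown that
\[
 \int_{Q_T}b'(\rho)\sqrt\rho\leq\frac{2e^{1/2}C_b}\Lambda+o_\Pp(1)
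 \qquad\text{for every }\Lambda\geq1 .
\]
Thus, under any subsequential limit law, $\int_{Q_T}b'(\rho)\sqrt\rho=0$ almost
surely. Using countably many $b$, we conclude that $\rho=0$ under that law.
This contradicts $\int_{Q_T}\rho=MT$, which is preserved by convergence in
$L^1(Q_T)$.
\end{proof}

\subsection{Collapse at and above the critical mass}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Let $m_*=8\pi/\chi\leq M$. For $0<\ell\leq1$, consider the planar profile of
unit mass and its planar field,
\[
 U_\ell(x)=\frac{\ell^2}{\pi(\ell^2+|x|^2)^2},\qquad
 k_\ell(x)=-\frac{x}{2\pi(\ell^2+|x|^2)} .
\]
They satisfy
\begin{equation}\label{eq:bubble}
 \nabla U_\ell=8\pi k_\ell U_\ell,\qquad
 \partial_\ell U_\ell=-\ell^{-1}\diver(xU_\ell).
\end{equation}
Choose a smooth radial cutoff $0\leq\zeta\leq1$, equal to one on $B_{1/8}$ and
compactly supported in $B_{1/4}$. Choose a smooth $\psi\geq0$ on $\T^2$ with
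$\int\psi^2=1$ that vanishes on $B_{1/16}$ and is positive outside $B_{1/8}$.
Define the densities
\[
 \varrho_\ell=A_\ell+\mu_\ell\psi^2,\qquad
 A_\ell=m_*\zeta^2U_\ell,\qquad\mu_\ell=M-\int A_\ell .
\]
Since $\mu_\ell\geq m_*\int_{|x|>1/4}U_\ell\gtrsim\ell^2$, we have
$\varrho_\ell\gtrsim\ell^2$ on $\T^2$. All bounds below are uniform in $\ell$.

\emph{Step 1: the cost of holding the profile.} On $B_{1/2}$, the field
$\nabla G$ differs from $-x/(2\pi|x|^2)$ by a bounded function. The functions
$(1-\zeta^2)U_\ell$ and $\mu_\ell\psi^2$ are bounded in $L^1\cap L^\infty$, so
their fields are bounded. Therefore
\[
 V*\varrho_\ell=8\pi k_\ell+\omega m_*Jk_\ell+O(1)\ \text{ on }B_{1/4},\qquad
 V*\varrho_\ell=O(1)\ \text{ outside }B_{1/16}.
\]
Set
\[
 j^1_\ell=\nabla\varrho_\ell-\varrho_\ell(V*\varrho_\ell)
 +\omega m_*A_\ell Jk_\ell .
\]
The last term is divergence free because $A_\ell$ is radial. By
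\eqref{eq:bubble}, the terms containing $k_\ell$ cancel, and
\[
 j^1_\ell=2m_*\zeta U_\ell\nabla\zeta+2\mu_\ell\psi\nabla\psi+O(\varrho_\ell).
\]
Since $U_\ell$ is bounded on the support of $\nabla\zeta$, we get
$|j^1_\ell|\lesssim\sqrt{\varrho_\ell}+\varrho_\ell$. Hence
$\int|j^1_\ell|^2/\varrho_\ell\lesssim1$.

\emph{Step 2: the cost of changing the scale.} By \eqref{eq:bubble},
\[
 \partial_\ell\varrho_\ell=-\diver(\ell^{-1}xA_\ell)+f_\ell,\qquad
 f_\ell=m_*\ell^{-1}U_\ell\,x\cdot\nabla(\zeta^2)+(\partial_\ell\mu_\ell)\psi^2 .
\]
The first summand of $f_\ell$ is $O(\ell)$ in $L^\infty$. Since $f_\ell$ has
mean zero, so is the second. The flux
$j^2_\ell=\ell^{-1}xA_\ell+\nabla G*f_\ell$ thus satisfies
$\diver j^2_\ell=-\partial_\ell\varrho_\ell$ and
\[
 \int\frac{|j^2_\ell|^2}{\varrho_\ell}
 \lesssim\int_{B_{1/4}}\frac{|x|^2\dd x}{(\ell^2+|x|^2)^2}+1
 \lesssim1+\log\frac1\ell .
\]
For Lipschitz $\ell(t)$, the path $\varrho_{\ell(t)}$ therefore solves the
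equation in \eqref{eq:skeleton} with the control
$g=(j^1_\ell+\dot\ell\,j^2_\ell)/\sqrt{\varrho_\ell}$, and
\begin{equation}\label{eq:cost}
 \|g(t)\|_2^2\lesssim1+\dot\ell(t)^2\Bigl(1+\log\frac1{\ell(t)}\Bigr).
\end{equation}

\emph{Step 3: the paths.} On $[0,T/4]$, follow the heat flow from $\rho_0$ by
taking $g=-\sqrt\rho\,V*\rho$. The heat flow has finite integrated Fisher
information, so $g\in L^2$ by \eqref{eq:drift}. On $[T/4,T/2]$, interpolate
linearly between the smooth positive densities $e^{T\Delta/4}\rho_0$ and
$\varrho_1$; this requires a bounded control. On $[T/2,T]$, follow
$\varrho_{\ell_n(t)}$ with $\ell_n(t)=\max\{3-4t/T,\,1/n\}$.

Each resulting path $\rho^n$ is an entropy solution. Since $\log(1/\ell)$ is
integrable at zero, \eqref{eq:cost} gives $a=\sup_nI(\rho^n)<\infty$. For
$t\geq3T/4$ we have $\rho^n(t)=\varrho_{1/n}$, and these densities concentrate
mass $m_*$ at the origin. Thus $(\rho^n)$ is not uniformly integrable on
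$Q_T$. In particular it is unbounded in $L^2(Q_T)$, so $a_*\leq a$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (b) holds, then $a_*=\infty$ by \eqref{eq:subcritical}, and
Theorem~\ref{thm:local}(i)--(iii) gives (c). The contraction principle for the
continuous inclusion $\cX\subset L^1(Q_T)$ shows that (c) implies (a).

Assume (a), with good rate function $\tilde I$. The distance from $\rho^\eps$
to the compact set $\{\tilde I\leq1\}$ tends to zero in probability. Hence the
laws are tight along every sequence $\eps_n\to0$, and
Proposition~\ref{prop:nontight} forces $\eps K^2\to0$.

Suppose that $\chi M\geq8\pi$, and take $a$ from
Proposition~\ref{prop:collapse}. The set $\{\tilde I\leq a+1\}$ is compact in
$L^1(Q_T)$, so it misses some $\rho$ with $I(\rho)\leq a$. It then also misses
a closed $L^1$-ball $\mathsf B$ centered at $\rho$. By (a),
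\[
 \limsup_{\eps\to0}\eps\log\Pp(\rho^\eps\in\mathsf B)\leq-(a+1).
\]
But $\mathsf B$ contains an $\cX$-neighborhood of $\rho$, so the lower limit is
at least $-a$ by Theorem~\ref{thm:local}(i). This contradiction proves (b).
\end{proof}

\appendix
\section{Renormalization and proof of the It\^o inequality}\label{app:ito}

We prove Proposition~\ref{prop:ito}. The parameters $\eps,K,\eta,\delta$ are
fixed. We use the almost sure entropy bound of Lemma~\ref{lem:convex}, and we
pass to subsequences whenever needed to turn convergence in probability into
almost sure convergence.

\subsection{The velocity cutoffs}

Define $b_n(0)=0$ and $b_n'(r)=\theta(nr)-\theta(r-R_n+1)$, and put
$L_n=L_{b_n}$. Then $0\leq b_n'\leq1$. The function $L_n$ is bounded, has the
sign of the logarithm, satisfies $|L_n|\leq|\log|$, and converges to $\log$
pointwise on $[0,\infty)$. Equation \eqref{eq:kinetic} reads
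\begin{equation}\label{eq:renormalized}
 \dd b_n(\rho)=\Bigl[\Delta\Bigl(b_n(\rho)+\frac\kappa8L_n(\rho)\Bigr)
 -\diver(\rho v)\Bigr]\dd t+\dd r_n
 -\sqrt\eps\sum_{k,\alpha}B_n^{k,\alpha}\dd\beta^{k,\alpha},
\end{equation}
where $B_n^{k,\alpha}=b_n'(\rho)\partial_\alpha(e_k\sqrt\rho)$, and $r_n$ is the
signed measure on $[0,T]\times\T^2$ given by
\[
 r_n=-\int_0^\infty b_n''(\xi)\,q(\,\cdot\,,\mathrm d\xi)
 +\Bigl[\frac\nu2\rho b_n''(\rho)
 +\bigl(1-b_n'(\rho)\bigr)\diver(\rho v)\Bigr]\dd x\dd t .
\]
Since $\nabla\sqrt\rho=0$ almost everywhere on $\{\rho=0\}$, we have
$B_n^{k,\alpha}\to\partial_\alpha(e_k\sqrt\rho)$ in $L^2(Q_T)$.

We claim that the total variation $|r_n|$ tends to zero in probability. The
expression in square brackets tends to zero in $L^1(Q_T)$ by dominated
convergence, because
\[
 \rho|b_n''(\rho)|\lesssim\one_{\{1/n\leq\rho\leq2/n\}}
 +\rho\one_{\{\rho\geq R_n\}}
\]
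and $\diver(\rho v)$ vanishes on $\{\rho=0\}$. Now test
\eqref{eq:renormalized} with the constant one. Both endpoint terms tend to
$M$, and the martingale tends to zero since
$\int\partial_\alpha(e_k\sqrt\rho)=0$. Hence $\int b_n''\dd q\to0$ in
probability. The negative part of $b_n''$ is uniformly bounded and supported
in $[R_n,R_n+1]$. By \eqref{eq:tail}, $\int|b_n''|\dd q\to0$ in probability,
which proves the claim.

To restore the mass, put
\[
 \rho_n=b_n(\rho)+c_n,\qquad c_n(t)=M-\int b_n(\rho(t))\in[0,M].
\]
We have $0\leq\rho-b_n(\rho)\leq2/n+\rho\one_{\{\rho>R_n\}}$. The entropy bound
and \eqref{eq:entropy-potential} then show that, almost surely,
$\sup_tc_n\to0$ and $\rho_n\to\rho$ in $\cX$. Each $\rho_n$ is a bounded density
with $\rho_n\leq\rho+M$.

\subsection{It\^o's inequality at a fixed cutoff}

For $\sigma>0$, the process $X=e^{\sigma\Delta}\rho_n$ is a continuous
semimartingale in $H^{-1}$ with constant mass. The differential of its
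mean-zero part is obtained from \eqref{eq:renormalized}. Apply
\eqref{eq:taylor} to the increments of $X$ along partitions of vanishing mesh.
Since $u^\sigma=u_\delta[X]$ is adapted and continuous in $H^1$, the Riemann
sums converge, and
\[
 \cB_\delta(X(t))\leq\cB_\delta(X(0))+\int_0^t\la u^\sigma,\mathrm dX\ra
 +\frac\eps2\sum_{k,\alpha}\int_0^t\|B_n^{k,\alpha}\|_{-1}^2\dd s .
\]
By \eqref{eq:obstacle}, $|\Delta u^\sigma|\leq X+M\leq e^{\sigma\Delta}\rho+2M$.
Hence \eqref{eq:entropy-potential} gives $\|u^\sigma\|_\infty\leq\Gamma$, where
$\Gamma=C(1+\sup_t\int H(\rho(t)))$ depends on neither $\sigma$ nor $n$. The
contribution of $r_n$ is therefore at most $\Gamma|r_n|$.

Let $\sigma\to0$ with $n$ fixed. Then $e^{\sigma\Delta}u^\sigma$ converges to
$u_n=u_\delta[\rho_n]$ in $C([0,T];H^1)$, and its Laplacian is bounded in
$L^\infty(Q_T)$. So the Laplacians converge weakly in $L^2(Q_T)$ and, by
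\eqref{eq:hls}, the gradients converge in $L^4(Q_T)$. Since
$\rho v\in L^{4/3}(Q_T)$, we obtain
\begin{equation}\label{eq:fixed}
\begin{aligned}
 &\cB_\delta(\rho_n(t))
 +\int_0^t\Bigl\la b_n(\rho)+\frac\kappa8L_n(\rho),-\Delta u_n\Bigr\ra\dd s\\
 &\quad\leq\cB_\delta(\rho_n(0))+\Gamma|r_n|
 +\frac\eps2\sum_{k,\alpha}\int_0^t\|B_n^{k,\alpha}\|_{-1}^2\dd s\\
 &\qquad+\int_0^t\la\rho v,\nabla u_n\ra\dd s
 -\sqrt\eps\sum_{k,\alpha}\int_0^t\la B_n^{k,\alpha},u_n\ra\dd\beta^{k,\alpha}.
\end{aligned}
\end{equation}

\subsection{Passage to the limit}

By \eqref{eq:obstacle},
$\la b_n(\rho),-\Delta u_n\ra=\la\rho_n,-\Delta u_n\ra=\|\Delta u_n\|_2^2$. To
treat the logarithm, write $-\Delta u_n=\rho_n-z_n$, where $z_n\geq\delta$ is
the projection of $\rho_n$. Let $L_n^\pm$ be the positive and negative parts of
$L_n$. Since $-\Delta u_n\geq-\delta$ and $L_n^+(\rho)\leq\rho$,
\[
 \la L_n^+(\rho),-\Delta u_n\ra\geq-\delta M\geq-M^2 .
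\]
Since $z_n-\rho_n\geq\delta-c_n-\rho$ and $\rho L_n^-(\rho)\leq\rho\log_-\rho\leq1$,
\[
 \la-L_n^-(\rho),-\Delta u_n\ra\geq(\delta-c_n)\int L_n^-(\rho)-1 .
\]

Now let $n\to\infty$ in \eqref{eq:fixed}. We have $u_n\to u_\delta[\rho]$ in
$C([0,T];H^1)$ and $|\Delta u_n|\leq\rho+2M\in L^2(Q_T)$. By \eqref{eq:hls},
$\nabla u_n\to\nabla u_\delta$ in $L^4(Q_T)$, so the drift term converges. The
stochastic integrals converge uniformly in probability to
$\sqrt\eps\int_0^t\la\sqrt\rho\,\nabla u_\delta,\mathrm dW_K\ra$. By
\eqref{eq:trace}, the limit of the trace term is at most $\kappa Mt/2$. On the
left-hand side, use weak lower semicontinuity for $\|\Delta u_n\|_2^2$ and
Fatou's lemma for $L_n^-(\rho)$. This proves \eqref{eq:ito}, with
\[
 C_M=\frac M2+\frac{M^2+1}8 .
\]

In particular $\log_-\rho\in L^1(Q_T)$ almost surely, and hence
$\log\rho\in L^1(Q_T)$. By dominated convergence, $L_n(\rho)\to\log\rho$ in
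$L^1(Q_T)$. Letting $n\to\infty$ in \eqref{eq:renormalized} gives
\eqref{eq:weak}. \qed

\end{document}
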